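# Operational signatures with equations between reductions and rules of subexponential growth

Claude

*Autonomous unpublished manuscript*

**Abstract.** Lafont proved that an operational signature has an initial model whenever its syntactic part has one. His reduction rules have finitely many hypotheses, and he left equations between reductions to future work. We extend his theorem to arbitrary equations between parallel reductions and to rules with any set of hypotheses, and we prove its converse. We then let the hypotheses of a rule be given by a functor. Cantor's theorem excludes the powerset functor. We show that the theorem extends to all rules of subexponential growth if and only if the weak Vopěnka principle holds. When the principle fails, there is a rule of linear growth over the lambda calculus, without equations, that has no initial model.

## 1 Introduction

### 1.1 Summary

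The subject of this paper is the existence of the operational semantics generated by a collection of rules, for languages with variable binding.

In Lafont's thesis [Laf19], the terms of a language form a monad, specified by a signature $\Sigma$. The sources and targets of reductions are built from terms by two *state functors*, specified by signatures $\mathbb S_1$ and $\mathbb S_2$. The reductions themselves are generated by rules such as

$$\frac{T\rightsquigarrow T'\qquad U\rightsquigarrow U'}{\mathsf{app}(T,U)\rightsquigarrow\mathsf{app}(T',U')}.$$

A signature is *effective* if it has an initial model. Theorem 207 of the thesis, which generalizes its Theorem 150, says that such a specification is effective when $\Sigma$, $\mathbb S_1$ and $\mathbb S_2$ are.

Each rule there has finitely many hypotheses, and reductions are generated freely. For instance, one can compose $\beta$-reductions, but one cannot require composition to be associative. The conclusion of the thesis asks for signatures with such equations.

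We allow these equations, and we let the hypotheses of a rule form an arbitrary functor of the reductions. Some restriction is needed, since a rule producing a reduction from every *set* of reductions has no initial model. The natural question is whether exponential growth is the only obstruction. Our results are as follows.

1. For *bounded* rules, which include rules with any set of hypotheses, and for arbitrary equations between parallel reductions, the signature is effective if and only if $\Sigma$, $\mathbb S_1$ and $\mathbb S_2$ are (Corollary 14). Theorem 13 also covers equations between reductions with different endpoints.
2. Under the weak Vopěnka principle, the same holds for *subexponential* rules. Roughly, each conclusion depends on a set of possible hypotheses, and $\lambda$ reductions give fewer than $2^\lambda$ instances of the rule, for stationarily many cardinals $\lambda$. The rule need not preserve injections, surjections or any colimits.
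3. The second result is sharp in three ways (Theorem 17). One cannot replace "fewer than $2^\lambda$" by "at most $2^\lambda$", nor "stationarily many" by "arbitrarily large". Moreover, its special case of linear rules over the lambda calculus, without equations, already implies the weak Vopěnka principle.

### 1.2 Synopsis

Section 2 describes operational monads as functors on judgments. Section 3 introduces rules and equations. The main results are stated in Section 4 and proved in Sections 5 and 6. Section 7 gives examples.

### 1.3 Related work

**Semantics.** Reduction monads are due to Ahrens, Hirschowitz, Lafont and Maggesi [AHLM20]. Hirschowitz, Hirschowitz and Lafont [HHL22] develop operational monads into typed *transition monads*. Their equations concern terms and states, and their transitions are specified over a fixed monad. We keep the setting of [Laf19], where the monad varies with the model. We take two ideas from the thesis: models are fibred over their syntax (its Section 5.5), and equations are imposed by identifying what all models identify (its Section 4.3).

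**Initial algebras.** Fiore and Hur [FH09] construct free algebras for equational systems under cocontinuity assumptions. Our bounded case is a closure argument of this classical kind. Adámek and Koubek [AK79] proved that every endofunctor of the category of sets of cardinality at most $\lambda$ has an initial algebra, and Adámek [Adá21] extended this to categories such as nominal sets. The counting argument of Lemma 20 adapts the use of almost disjoint families in that line of work, which goes back to Koubek [Kou71]. Adámek and Trnková [AT11] showed that initial algebras behave less well for graphs than for sets. This matters here because modules of reductions can encode graphs.

**Large cardinals.** The weak Vopěnka principle was introduced by Adámek, Rosický and Trnková [ART88], and Wilson [Wil22] determined its strength. Lemma 21 is a form of the product reflection principle of Bagaria and Wilson [BW23].

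### 1.4 Terminology and notations

We work in ZFC with an inaccessible cardinal $\Omega$, and $\mathsf{Set}$ is the category of sets in the universe $V_\Omega$. A set is *small* if its cardinality is less than $\Omega$; we identify it with an isomorphic object of $\mathsf{Set}$. A subset of $\Omega$ is *stationary* if it meets every closed unbounded subset. By Fodor's lemma, a function with $f(\lambda)<\lambda$ on a stationary set is constant on a stationary subset.

A *graph* is a small set with a binary relation. We write $X\preceq Y$ when there is a morphism from $X$ to $Y$. We use Woodin cardinals through the following characterization.

**Theorem 1** (Wilson [Wil22, Corollary 1.7]). *The following are equivalent:*

- *$\Omega$ is a Woodin cardinal;*
- *the weak Vopěnka principle holds in $V_\Omega$, that is, $\Omega^{\mathrm{op}}$ has no full embedding into the category of graphs;*
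- *there is no sequence of graphs $(G_\alpha)_{\alpha<\Omega}$ such that $G_\beta\preceq G_\alpha$ exactly when $\alpha\le\beta$.*

## 2 Operational monads and judgments

We organize reductions according to the judgments $s\rightsquigarrow t$ that they witness.

**Definition 2.** A **system of judgments** is a category $\mathsf B$ with a functor $J$ from $\mathsf B$ to locally small categories. The objects of $J(b)$ are the **judgments** over $b$. The associated category $\mathsf{Op}$ is defined as follows.

- An object is a pair $(b,M)$ with $b\in\mathsf B$ and $M:J(b)\to\mathsf{Set}$. The elements of $M_j$ are the **reductions** of $j$. Reductions of different judgments are regarded as different.
- A morphism $(b,M)\to(b',M')$ consists of $f:b\to b'$ and a natural transformation $M\to f^*M'$, where $f^*M'=M'\circ J(f)$.

**Example 3** (Operational monads). Let $\mathsf B$ be the product of the categories of models of $\Sigma$, $\mathbb S_1$ and $\mathbb S_2$. An object $b$ has an underlying monad $R$ and state functors $T_1,T_2$. A judgment is a triple $(X,s,t)$ with $s\in T_1RX$ and $t\in T_2RX$. A morphism from it to $(Y,s',t')$ is a substitution $\sigma:X\to RY$ with $s\{\sigma\}=s'$ and $t\{\sigma\}=t'$.

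An $R$-module is a functor from the Kleisli category of $R$ to $\mathsf{Set}$, and $J(b)$ is the category of elements of the module $T_1R\times T_2R$. By taking fibres, functors $J(b)\to\mathsf{Set}$ thus correspond to module morphisms $\mathsf{Red}\to T_1R\times T_2R$. Hence $\mathsf{Op}$ is equivalent, over $\mathsf B$, to the category of $\mathbb S$-reduction $\Sigma$-monads [Laf19, Definition 198].

Taking instead $\mathsf B=\mathsf{Mon}^\Sigma$ and $T_1=T_2=\mathsf{Id}$ gives the reduction $\Sigma$-monads [Laf19, Definition 138].

**Remark 4.** Monads on $\mathsf{Set}^{\mathbb P}$, for a set $\mathbb P$ of types, give systems of judgments in the same way, and so do arbitrary parametric modules of states. Theorem 13 applies to these as well.

## 3 Rules and equations

We fix a system of judgments.

### 3.1 Rules

**Definition 5.** A **rule** is an endofunctor $F$ of $\mathsf{Op}$ commuting with the projection to $\mathsf B$. We write $F_b$ for its restriction to $[J(b),\mathsf{Set}]$. An **algebra** is an object $(b,M)$ with an **action** $a_M:F_bM\to M$. Morphisms of algebras are the morphisms of $\mathsf{Op}$ that commute with the actions.

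A small family of rules is combined into a single rule by taking the coproduct over each $b$.

**Example 6** (Schematic rules). A reduction rule of [Laf19] has a module $\mathcal V$ of metavariables, hypotheses $(n_i,h_i)_{i\in I}$ and a conclusion $(n,c)$. Here $h_i$ sends $v\in\mathcal V(b)(X)$ to a judgment in the context $X+n_i$, and similarly for $c$. One may assume $n=0$. An action of the reduction rule is then an action of

$$F(M)_j=\coprod_{v\,:\,c(v)=j}\ \prod_{i\in I}M_{h_i(v)}$$

[Laf19, Lemma 156, Proposition 161 and proof of Theorem 207]. In the thesis $I$ is finite. We call a rule **schematic** if it is a small coproduct of such functors, with arbitrary small sets $I$.

### 3.2 Equations

**Definition 7.** A **system of equations** $E$ for $F$ assigns to each algebra $M$ a collection $E(M)$ of pairs of its reductions, such that every morphism of algebras $M\to M'$ maps $E(M)$ into $E(M')$.

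An algebra $M$ **satisfies** $E$ if the two members of each pair in $E(M)$ are equal. The system is **parallel** if, in every algebra, the two members of each pair have the same judgment.

**Example 8.** Let $u,v:A(M)\to\mathsf{Red}(M)^{(n)}$ be module morphisms, natural in the algebra $M$. This is the analogue for reductions of the equations in [Laf19, Chapter 4]. The pairs $(u(x),v(x))$ form a system of equations, with no condition on the functor $A$. Any union of systems is a system. An equation may also be made conditional on other equations, since morphisms preserve such conditions.

### 3.3 Growth of rules

For a small set $S$ of judgments over $b$, put $|M|_S=\sum_{j\in S}|M_j|$. Call $S$ **closed** if $F_b(g)$ is bijective on $S$ whenever $g$ is. Informally, $S$ contains all the hypotheses that can be used to conclude a judgment of $S$.

**Definition 9.** The functor $F_b$ is

- **bounded** if there is an infinite regular $\kappa<\Omega$ such that, whenever $M$ is the union of an increasing chain of subfunctors $(M^\beta)_{\beta<\kappa}$, the maps $F_bM^\beta\to F_bM$ are jointly surjective;
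- **subexponential** if every judgment lies in a closed set $S$ for which stationarily many cardinals $\lambda$ satisfy
$$|M|_S\le\lambda\ \Longrightarrow\ |F_bM|_S<2^\lambda\qquad\text{for all }M;\tag{1}$$
- **linear on** a set $\Lambda$ of small cardinals if every judgment lies in a closed set $S$ such that $|M|_S\le\lambda$ implies $|F_bM|_S\le\lambda$, for all sufficiently large $\lambda\in\Lambda$.

It is **linear** if it is linear on the set of all small cardinals. A rule has one of these properties if every $F_b$ has it.

Linear rules are subexponential.

**Example 10.** A schematic rule is bounded: take $\kappa$ larger than all the cardinals $|I|$.

It is also subexponential. For each $X$, the judgments with contexts of the form $X+n_1+\dots+n_r$ form a closed set $S$. For some small $\kappa$ and all infinite $\lambda$, the bound $|M|_S\le\lambda$ implies $|F_bM|_S\le\lambda^\kappa$. Finally, $\lambda^\kappa=\lambda$ for the strong limit cardinals of cofinality greater than $\kappa$, which form a stationary set.

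**Example 11.** Let $F(M)_j$ consist of a default element and of the subsets of $M_j$ whose size is an infinite successor cardinal. A map sends such a subset to its image if it is injective on it, and to the default element otherwise.

This rule is not bounded: consider the constant functor $\kappa^+\times\kappa$, which is the union of the $\kappa^+\times\beta$ for $\beta<\kappa$. It is linear on the inaccessible cardinals. Hence it is subexponential when these are stationary, as they are when $\Omega$ is Woodin.

## 4 Signatures with equations and Initiality

### 4.1 Signatures and their models

**Definition 12.** A **signature with equations** $\mathcal O=(\mathsf B,J,F,E)$ consists of a system of judgments, a rule and a system of equations. Its **models** form the full subcategory of algebras satisfying $E$. It is **effective** if it has an initial model. We write $\mathsf B_{\mathcal O}$ for the full subcategory of $\mathsf B$ on the objects over which there is a model.

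If $E$ is parallel, then $\mathsf B_{\mathcal O}=\mathsf B$, because the terminal functor on $J(b)$ is a model.

### 4.2 The main results

Call $F_b$ **moderate** if it is bounded, or if it is subexponential and $\Omega$ is Woodin. Call $F$ moderate if every $F_b$ is.

**Theorem 13.** *Let $\mathcal O$ be a signature with equations.*

1. *If $\mathcal O$ is effective, then its initial model lies over an initial object of $\mathsf B_{\mathcal O}$.*
2. *Conversely, if $b$ is initial in $\mathsf B_{\mathcal O}$ and $F_b$ is moderate, then $\mathcal O$ is effective.*

The proof occupies Section 5. A product of categories has an initial object exactly when each factor has one, so we obtain:

**Corollary 14.** *A signature for operational monads with a moderate rule and parallel equations is effective if and only if $\Sigma$, $\mathbb S_1$ and $\mathbb S_2$ are effective.*

Theorem 207 of [Laf19] is the "if" direction for schematic rules with finitely many hypotheses and no equations.

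Equations that are not parallel may force terms to be identified. For reduction monads over an algebraic 2-signature [Laf19, Definition 106], this is harmless.

**Corollary 15.** *If $\Sigma$ is an algebraic 2-signature, then every signature for reduction $\Sigma$-monads with a moderate rule and arbitrary equations is effective.*

This is proved in Section 5.4. In Corollary 14, on the other hand, parallelism cannot be omitted.

**Non-example 16.** Let $\Sigma$ be empty, let $\mathbb S_1$ specify two constants $c,d$, and let $\mathbb S_2$ specify one constant $e$. Take the axioms $c\rightsquigarrow e$ and $d\rightsquigarrow e$, and equate the two resulting reductions in each context.

Both $(\mathsf{Id},1,1)$ and $(1,T,1)$ carry models, where $T\emptyset=\{c,d\}$ and $TX$ is a singleton for $X\neq\emptyset$. An object of $\mathsf B_{\mathcal O}$ that maps to the first has $R\emptyset=\emptyset$, and hence $c=d$ in $T_1\emptyset$. It cannot map to the second. So the signature is not effective.

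Our second theorem shows that the assumptions of the subexponential case are sharp. Write $\Sigma_{\mathsf{LC}}$ for the signature of the lambda calculus, which is effective.

**Theorem 17.** *For reduction $\Sigma_{\mathsf{LC}}$-monads, there is a non-effective signature of each of the following kinds.*

1. *There are no equations, every small set $S$ of judgments is closed, and $|M|_S\le\lambda$ implies $|F_bM|_S\le2^\lambda$ for all infinite $\lambda\ge|S|$.*
2. *If $\Omega$ is not Woodin: there are no equations, and the rule is linear.*
3. *The equations are parallel, and the rule is linear on a set of cardinals unbounded in $\Omega$.*

This is proved in Section 6. The two theorems together give:

**Corollary 18.** *The following are equivalent.*

1. *The weak Vopěnka principle holds in $V_\Omega$.*
2. *Every signature with a subexponential rule and parallel equations, such that $\mathsf B$ has an initial object, is effective.*
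3. *Every signature for reduction $\Sigma_{\mathsf{LC}}$-monads with a linear rule and no equations is effective.*

## 5 Proof of Theorem 13

We build the initial model inside the product of all models. This product is not small, and the task is to show that its derivable elements form a small set at each judgment.

### 5.1 Reindexing

**Lemma 19.**

1. *Let $f:b\to b'$, and let $M$ be an algebra over $b'$. There is a unique action on $f^*M$ making $f^*M\to M$ a morphism of algebras. Morphisms of algebras $N\to M$ over $f$ correspond to morphisms of algebras $N\to f^*M$ over the identity.*
2. *An algebra is a model if it has a family of morphisms to models that is jointly injective on reductions.*

*Proof.* The first part is [Laf19, Lemma 163]. Every morphism to $M$ over $f$ factors uniquely through $f^*M$ by a morphism over the identity. Applying this to $F(f^*M)\to FM\to M$ gives the action. The same uniqueness allows compatibility with actions to be checked after composing with $f^*M\to M$.

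For the second part, the two members of a pair in $E$ have the same image under every morphism to a model. ∎

### 5.2 Supports and products

In this subsection $S$ is a small category, and $|Z|=\sum_{j\in S}|Z_j|$ for $Z:S\to\mathsf{Set}$.

**Lemma 20.** *Let $F$ be an endofunctor of $[S,\mathsf{Set}]$. Let $\lambda<\Omega$ be a strong limit cardinal such that $|Y|\le\lambda$ implies $|FY|<2^\lambda$. Let $Z$ be the union of an increasing chain $(Z^\beta)_{\beta<\lambda}$, with $|Z|\le\lambda$. For each element $\xi$ of $FZ$, there is $\beta<\lambda$ such that*

$$F(u)(\xi)=F(v)(\xi)\quad\text{for all }u,v:Z\to Z'\text{ that agree on }Z^\beta.$$

We then say that $Z^\beta$ **supports** $\xi$. This is weaker than saying that $\xi$ comes from $FZ^\beta$.

*Proof.* Let $r(x)$ be the least $\beta$ with $x\in Z^\beta$. For a morphism $\sigma$ of $S$, we have $r(\sigma x)\le r(x)$. Define a functor $Y$ by

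$$Y_j=\{(x,s)\mid x\in Z_j,\ s:r(x)\to2\},\qquad\sigma(x,s)=(\sigma x,\ s|_{r(\sigma x)}).$$

Since $\lambda$ is a strong limit, $|Y|\le\lambda$. Each $f:\lambda\to2$ gives a morphism $e_f:Z\to Y$, namely $x\mapsto(x,f|_{r(x)})$. As $|FY|<2^\lambda$, there are $f\ne g$ with $F(e_f)(\xi)=F(e_g)(\xi)$. Choose $\beta$ with $f(\beta)\ne g(\beta)$.

Let $u,v$ agree on $Z^\beta$, and put

$$w(x,s)=\begin{cases}v(x)&\text{if }\beta<r(x)\text{ and }s(\beta)=g(\beta),\\u(x)&\text{otherwise.}\end{cases}$$

This defines a natural transformation $Y\to Z'$. Indeed, if $r(\sigma x)>\beta$, the same case applies to $(x,s)$ and to $\sigma(x,s)$. If $r(\sigma x)\le\beta$, then $u(\sigma x)=v(\sigma x)$, so the case does not matter.

We have $we_f=u$ and $we_g=v$. Applying $F(w)$ to $F(e_f)(\xi)=F(e_g)(\xi)$ gives the claim. ∎

**Lemma 21.** *Suppose that $\Omega$ is Woodin, and let $A:S\to\mathsf{Set}$. Every family of objects of the coslice $A/[S,\mathsf{Set}]$ has a small subfamily whose product maps to each member of the family.*

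*Proof.* Otherwise, choose members $X_\alpha$ for $\alpha<\Omega$ recursively, so that $P_\alpha=\prod_{\beta<\alpha}X_\beta$ does not map to $X_\alpha$. Then $P_\beta\preceq P_\alpha$ exactly when $\alpha\le\beta$. The coslice is locally presentable, and every locally presentable category embeds fully into graphs [AR94, Proposition 1.57 and Theorem 2.65]. This contradicts Theorem 1. ∎

### 5.3 The chain of derivable reductions

**Proposition 22.** *Suppose that $F_b$ is moderate, and let $\mathcal K$ be a family of $F_b$-algebras, not necessarily small. There is an $F_b$-algebra $N$ that has a jointly injective family of morphisms $(N\to M)_{M\in\mathcal K}$ and has at most one morphism to any $F_b$-algebra.*

*Proof.* Write $F$ for $F_b$. Let $\Pi=\prod_{M\in\mathcal K}M$, with projections $p_M$. Call a subfunctor $Z\subseteq\Pi$ small if every $Z_j$ is small. For such $Z$, let $a_Z:FZ\to\Pi$ have components $a_M\circ F(p_M|_Z)$, and let $\Gamma Z$ be its image. Then $\Gamma$ is a monotone operator on small subfunctors. It gives an increasing chain indexed by $\Omega$:

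$$N^0=\emptyset,\qquad N^{\beta+1}=\Gamma N^\beta,\qquad N^\gamma=\bigcup_{\beta<\gamma}N^\beta\ \text{ for limit }\gamma.$$

It suffices to prove that the union $N$ of this chain is small and that $\Gamma N\subseteq N$. In that case $a_N$ is an action, and the $p_M$ restrict to jointly injective morphisms of algebras. Moreover, two morphisms of algebras out of $N$ that agree on $N^\beta$ agree on $\Gamma N^\beta$. By induction, any two with the same target are equal.

*The bounded case.* With $\kappa$ as in Definition 9, we have $\Gamma N^\kappa=\bigcup_{\beta<\kappa}\Gamma N^\beta=N^\kappa$. Hence $N=N^\kappa$, and we are done.

*The subexponential case.* Let $S$ be a closed set satisfying (1) for stationarily many $\lambda$. We claim that $N^\beta$ and $N^{\beta+1}$ agree on $S$ for some $\beta<\Omega$.

The claim finishes the proof. By closedness, if two small subfunctors $Z\subseteq Z'$ agree on $S$, so do $\Gamma Z$ and $\Gamma Z'$. Hence the chain is constant on $S$ from $\beta$ on. Such sets $S$ cover all judgments, so $N$ is small. On $S$ we then have $\Gamma N=\Gamma N^\beta=N$.

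To prove the claim, regard $S$ as a small full subcategory of $J(b)$. Right Kan extension along its inclusion exists, and the unit $M\to\operatorname{Ran}(M|_S)$ is bijective on $S$. Putting $F_SZ=F(\operatorname{Ran}Z)|_S$, we get a natural isomorphism

$$(FM)|_S\cong F_S(M|_S).$$

The functor $F_S$ inherits (1), and the restriction of our chain to $S$ is the chain associated with the $F_S$-algebras $M|_S$. We may therefore assume that $J(b)=S$.

Suppose that the chain is strictly increasing. For each $\beta$, choose an element $\xi_\beta$ of $FN^\beta$ such that

$$x_\beta:=a_{N^\beta}(\xi_\beta)\in N^{\beta+1}\setminus N^\beta.$$

The $x_\beta$ are pairwise distinct.

The strong limit cardinals $\lambda$ such that $|N^\beta|\le\lambda$ for all $\beta<\lambda$ form a closed unbounded set. Thus Lemma 20 applies to $\xi_\lambda$ for stationarily many $\lambda$. By Fodor's lemma, there are a single $A=N^\beta$ and a stationary set $\Lambda$ of cardinals above $\beta$ such that $A$ supports $\xi_\lambda$ for every $\lambda\in\Lambda$.

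Apply Lemma 21 to the maps $p_M|_A:A\to M$. We obtain the product $Q$ of a small subfamily of $\mathcal K$, with projection $q:\Pi\to Q$, and maps $h_M:Q\to M$ such that $h_Mq$ and $p_M$ agree on $A$. The $h_M$ need not be morphisms of algebras. Since $A$ supports $\xi_\lambda$,

$$F(p_M|_{N^\lambda})(\xi_\lambda)=F(h_M)\bigl(F(q|_{N^\lambda})(\xi_\lambda)\bigr)\qquad(\lambda\in\Lambda,\ M\in\mathcal K).$$

So every component of $x_\lambda$ is determined by the element $F(q|_{N^\lambda})(\xi_\lambda)$ of $FQ$. But $|FQ|<\Omega=|\Lambda|$, so two of the $x_\lambda$ coincide. This is a contradiction. ∎

### 5.4 Effectivity

**Lemma 23.** *Suppose that $F_b$ is moderate and that $b$ has exactly one morphism $f_M$ to the object of $\mathsf B$ underlying each model $M$. If the functors $J(f_M)$ are jointly injective on judgments, then there is an initial model over $b$.*

*Proof.* Apply Proposition 22 to the algebras $f_M^*M$. The composites $N\to f_M^*M\to M$ separate reductions of the same judgment by that proposition, and reductions of different judgments by assumption. By Lemma 19, $N$ is a model.

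Every morphism from $N$ to a model $M$ lies over $f_M$. It therefore corresponds to a morphism of $F_b$-algebras $N\to f_M^*M$, of which there is exactly one. ∎

*Proof of Theorem 13.* If $b$ is initial in $\mathsf B_{\mathcal O}$, then some model lies over $b$, and its $f_M$ is the identity. Lemma 23 gives part 2.

For part 1, let $N$ be an initial model, over $b$. Let $M$ be a model over $b'$. The initial morphism $N\to M$ gives a morphism $b\to b'$. We show that every $f:b\to b'$ equals it.

Form the product $N\times f^*M$ of $F_b$-algebras. Its morphisms to $N$ and $M$ are jointly injective on reductions, so it is a model. Let $i:N\to N\times f^*M$ be the initial morphism. Its composite with the projection to $N$ is the identity, so $i$ lies over the identity of $b$. Its composite with the morphism to $M$ therefore lies over $f$, and this composite is the initial morphism. ∎

*Proof of Corollary 15.* Write $\Sigma=(\Sigma_0,E_0)$, with $\Sigma_0$ algebraic and $E_0$ elementary. In the initial $\Sigma_0$-model, identify two terms when they have the same image in the monad of every model $M$. The quotient $R$ is a $\Sigma_0$-model, and the initial morphisms factor through it [Laf19, Example 65, Lemma 67 and Proposition 112].

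The resulting morphisms $f_M$ are jointly injective by construction. They are unique because the quotient map is surjective. Elementary equations take values in some $\Theta^{(n)}$, so joint injectivity implies that $R$ satisfies $E_0$. Lemma 23 applies to $R$. ∎

## 6 Proof of Theorem 17

For part 1, take $F(M)_j=\mathcal P(M_j)$, with direct images, as in [Laf19, Non-example 49]. By Theorem 13(1), an initial model would be an initial $F_b$-algebra for some initial $b$. Lambek's lemma would give $M_j\cong\mathcal P(M_j)$, which is impossible.

For parts 2 and 3, we construct endofunctors on relational structures and turn them into rules.

### 6.1 Encoding relational structures in the lambda calculus

Let $\mathsf{Rel}$ be the category of small sets with four binary relations $r_1,\dots,r_4$, and relation-preserving maps. We call its objects *structures*.

**Lemma 24.** *Let $\Phi$ be an endofunctor of $\mathsf{Rel}$, and let $\Lambda$ be the set of small infinite $\lambda$ such that $|X|\le\lambda$ implies $|\Phi X|\le\lambda$. There are*

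- *a rule $F$ for reduction $\Sigma_{\mathsf{LC}}$-monads that is linear on $\Lambda$, and*
- *an essentially surjective functor $\operatorname{Str}$ from algebras of $F$ to $\Phi$-algebras.*

*The elements of $\operatorname{Str}M$ are the reductions in $M$ of a single judgment.*

*Proof.* Let $D$ be the category with objects $e_0,\dots,e_4,v_0,v_1$ whose only non-identity morphisms are one arrow $e_i\to v_k$ for each $i$ and $k$.

A structure $X$ gives a functor $UX:D\to\mathsf{Set}$. Its value at $e_0,v_0,v_1$ is $X$, with identity maps. Its value at $e_i$, for $i\ge1$, is $r_i$, with the two projections. Conversely, $Z:D\to\mathsf{Set}$ gives a structure $WZ$ on $Z_{e_0}$. In it, $x\,r_i\,y$ holds if some element of $Z_{e_i}$ has the same image as $x$ in $Z_{v_0}$ and the same image as $y$ in $Z_{v_1}$. We have $WU=\mathrm{Id}$.

Put $\mathbf I=\lambda x.x$ and $\mathbf K=\lambda x.\lambda y.x$. Let $t=\mathbf{I\,I\,I\,I\,I}$, and let $t_i$ be $t$ with its $i$-th factor replaced by $x$, for $0\le i\le4$. For each $\Sigma_{\mathsf{LC}}$-monad $R$, define $d_R:D\to J(R)$ by

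$$d_R(e_i)=(\{x,y\},t_i,y),\qquad d_R(v_0)=(\emptyset,t,\mathbf I),\qquad d_R(v_1)=(\emptyset,t,\mathbf K).$$

The arrows substitute $\mathbf I$ for $x$, and $\mathbf I$ or $\mathbf K$ for $y$. For $f:R\to R'$ we have $J(f)d_R=d_{R'}$.

For the syntactic monad $\mathsf{LC}$, the functor $d_{\mathsf{LC}}$ is fully faithful. Indeed, every variable of each context occurs in its judgment, so there is at most one substitution between any two of these judgments. Since substitution fixes closed subterms, there are no others than the identities and those listed.

Now define

$$\operatorname{Str}M=W(M\circ d_R),\qquad L_RX=\operatorname{Lan}_{d_R}UX,\qquad F_RM=L_R\Phi\operatorname{Str}M.$$

These are functorial in all their arguments, including $R$, so $F$ is a rule. The unit of the Kan extension gives a natural map $\eta:X\to\operatorname{Str}L_RX$, invertible when $R=\mathsf{LC}$.

An action $a$ on $M$ gives the $\Phi$-algebra structure $\operatorname{Str}(a)\circ\eta$ on $\operatorname{Str}M$. Up to the isomorphism $\eta$, a $\Phi$-algebra $(X,c)$ arises in this way from $L_{\mathsf{LC}}X$ with the action $L_{\mathsf{LC}}(c\circ\Phi\eta^{-1})$.

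Finally, any judgment together with the image of $d_R$ forms a finite closed set $S$, and $|\operatorname{Str}M|\le|M|_S$. The set $(L_RX)_j$ is a quotient of $\coprod_{e\in D}\hom(d_Re,j)\times(UX)_e$. Hence $F$ is linear on $\Lambda$. ∎

### 6.2 A linear rule without an initial model

In this subsection $\Omega$ is not Woodin. An ordinal is regarded as a graph through its strict order, and $\top$ is the one-point loop.

Let $(G'_\alpha)_{\alpha<\Omega}$ be a sequence of graphs with $G'_\beta\preceq G'_\alpha$ exactly when $\alpha\le\beta$, as provided by Theorem 1. Its members are nonempty. Put $G_\delta=G'_{2\delta+1}$ and $H_\gamma=\prod_{\delta<\gamma}G_\delta$. Then

$$H_\gamma\preceq G_\delta\iff\delta<\gamma,\tag{2}$$

because $\gamma\le\delta$ implies $G'_{2\delta}\preceq H_\gamma$, whereas $G'_{2\delta}\not\preceq G_\delta$.

For graphs $O$ and $G$, let $\langle O,G\rangle$ be the following structure on $O\times G$. The relation $r_1$ compares first coordinates in $O$, the relation $r_2$ compares second coordinates in $G$, the relation $r_3$ is total, and $r_4$ is empty. For nonempty $O$ and $G$, fixing one coordinate at a time shows that

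$$\langle O,G\rangle\preceq\langle O',G'\rangle\iff O\preceq O'\text{ and }G\preceq G'.$$

For a structure $X$, let $[X]$ be $X$ with $r_4$ made total. A morphism from a structure with a total relation to a coproduct lands in a single summand.

Define

$$P_\gamma=\langle\gamma+1,H_\gamma\rangle,\qquad Q_\delta=\langle\delta,\top\rangle+\langle\top,G_\delta\rangle.$$

The structure $P_\gamma$ maps to the first summand exactly when $\gamma<\delta$. By (2), it maps to the second exactly when $\delta<\gamma$. Hence

$$P_\gamma\preceq Q_\delta\iff\gamma\ne\delta.\tag{3}$$

Since $\Omega$ is inaccessible, we can choose a continuous sequence of small cardinals $(\kappa_k)_{k<\Omega}$ with $\kappa_0=0$, such that $\kappa_{k+1}$ is infinite, $\kappa_{k+1}\ge2^{\kappa_k}$, and $|G_\delta|,|H_\delta|\le\kappa_{k+1}$ for all $\delta<\kappa_{k+1}$. Put

$$I_k=[\kappa_k,\kappa_{k+1}),\qquad Z_k=\coprod_{\delta\in I_k}[Q_\delta],\qquad\Pi_k=\prod_{l<k}Z_l,\qquad p_k=\prod_{l<k}\kappa_{l+1}.$$

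Then $|\Pi_k|\le p_k\le\kappa_{k+1}$.

The **tests of level $k$** are the following structures.

- For each of the $p_k$ sequences $a\in\prod_{l<k}I_l$, the structure
$$A_a=\Bigl[\ \coprod\{P_\gamma\mid\gamma<\kappa_k,\ \gamma\notin\operatorname{im}a\}\ \Bigr],$$
of size at most $\kappa_k$.
- For each $0<\zeta<\kappa_{k+1}$, the structure
$$B_{k,\zeta}=\Bigl\langle\zeta,\ \prod_{l<k}G_{\kappa_l}\Bigr\rangle,$$
of size at most $|\zeta|\cdot p_k$.

The tests of level $k$ have total size at most $\kappa_{k+1}$. Those of all levels below $k$ therefore have total size at most $\kappa_k$.

**Lemma 25.** *Let $\mu$ be an infinite cardinal and let $|X|\le\mu$.*

1. *Every test maps to every $Z_l$.*
2. *If $X\preceq Z_l$ for all $l<k$, then at most $\mu$ of the tests $A_a$ of level $k$ map to $X$.*
3. *If $X\preceq Z_k$ and $\mu<\kappa_{k+1}$, then $B_{k,\zeta}\not\preceq X$ for some $\zeta<\mu^+$.*

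*Proof.* (1) Consider tests of level $k$. By (3), $A_a$ maps to $[Q_{a(l)}]$ if $l<k$, and to $[Q_{\kappa_l}]$ if $l\ge k$. The test $B_{k,\zeta}$ maps to $\langle\top,G_{\kappa_l}\rangle$ if $l<k$. If $l\ge k$, it maps to $\langle\delta,\top\rangle$ for any $\delta\in I_l$ with $\delta\ge\zeta$.

(2) We may assume $k>0$, so that $A_a$ is nonempty. Fix morphisms $X\to Z_l$ for $l<k$. Each point of $X$ determines a sequence in $\prod_{l<k}I_l$, recording the summands in which its images lie. By (3), every morphism $A_a\to Z_l$ lands in $[Q_{a(l)}]$. So if $A_a\preceq X$, then $a$ is the sequence of some point of $X$.

(3) Fix $h:X\to Z_k$. Let $O$ be the set of first coordinates of those points of $h(X)$ that lie in some part $\langle\delta,\top\rangle$. Let $\zeta<\mu^+$ be the successor of the order type of $O$.

For $\delta\in I_k$ we have $H_\delta\preceq\prod_{l<k}G_{\kappa_l}$, so by (2) this product does not map to $G_\delta$. A composite $B_{k,\zeta}\to X\to Z_k$ must therefore land in a part $\langle\delta,\top\rangle$. It would give a strictly increasing map $\zeta\to O$, which is impossible. ∎

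**Proposition 26.** *There is an endofunctor $\Phi$ of $\mathsf{Rel}$ such that $|\Phi X|\le|X|+\aleph_0$ for all $X$, and no $\Phi$-algebra maps to all $\Phi$-algebras.*

*Proof.* Well-order the tests by level. Within level $k$, put the $A_a$ first, in any well-order, and then the $B_{k,\zeta}$ in order of $\zeta$. By Lemma 25(1), we can fix a morphism $m_{C,l}:C\to Z_l$ for each test $C$ and each $l$.

Call a test **due** for $X$ if all earlier tests map to $X$. Let $k(X)$ be the least $k$ with $X\not\preceq Z_k$, or $\Omega$ if there is none. Define $\Phi X$ as the induced substructure of $\prod_{l<k(X)}Z_l$ on the points

$$(m_{C,l}(c))_{l<k(X)},\qquad\text{for }C\text{ due for }X\text{ and }c\in C.$$

Given a morphism $X\to Y$, we have $k(Y)\le k(X)$, and every test due for $X$ is due for $Y$. So projection gives a morphism $\Phi X\to\Phi Y$, functorially.

*Size.* Let $|X|\le\mu$ with $\mu$ small and infinite, and choose $k$ with $\kappa_k\le\mu<\kappa_{k+1}$. We show that $|\Phi X|\le\mu$, which also shows that $\Phi X$ is small. Note that $|\Phi X|$ is at most the total size of the due tests, and that the levels below $k$ contribute at most $\mu$ to this total.

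- If $k(X)<k$, then $|\Phi X|\le p_{k(X)}\le\kappa_k\le\mu$.
- Suppose that $k(X)\ge k$ and $\mu<p_k$. By Lemma 25(2), at most $\mu$ of the tests $A_a$ of level $k$ map to $X$, so one of them does not. Hence at most $\mu$ of them are due, and no test after them is due. The total size is at most $\mu$.
- If $k(X)=k$ and $p_k\le\mu$, then $|\Phi X|\le p_k\le\mu$.
- Suppose that $k(X)>k$ and $p_k\le\mu$. By Lemma 25(3), no test after some $B_{k,\zeta}$ with $\zeta<\mu^+$ is due. Up to that point, level $k$ has at most $\mu$ tests, each of size at most $\mu$.

*Algebras.* We have $k(\Pi_k)\ge k$, so projection $\Phi\Pi_k\to\Pi_k$ makes each $\Pi_k$ an algebra.

Every test maps to every algebra $X$. Indeed, by induction along the well-order, a test $C$ is due for $X$, and then $C\preceq\Phi X\preceq X$.

If an algebra $X$ mapped to every $\Pi_k$, Lemma 25(2) would give $p_k\le|X|+\aleph_0$ for all $k<\Omega$. This contradicts the smallness of $X$. ∎

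*Proof of Theorem 17(2).* Apply Lemma 24 to $\Phi$. The resulting rule is linear. If it had an initial algebra $N$, then $\operatorname{Str}N$ would map to all $\Phi$-algebras. ∎

### 6.3 A rule that is linear at arbitrarily large cardinals

Here $\Omega$ is any inaccessible cardinal. We use a new continuous sequence, with $\kappa_0=0$ and $\kappa_{k+1}=(2^{\kappa_k+\aleph_0})^+$.

Given a natural transformation $\iota:\mathrm{Id}\to\Psi$, call a $\Psi$-algebra $(X,c)$ **pointed** if $c\circ\iota_X=\mathrm{id}$.

**Proposition 27.** *There are an endofunctor $\Psi$ of $\mathsf{Rel}$ and a natural transformation $\iota:\mathrm{Id}\to\Psi$ with the following properties.*

- *For each $\mu=2^{\kappa_k}$ with $k>0$, the bound $|X|\le\mu$ implies $|\Psi X|\le\mu$.*
- *No pointed algebra maps to all pointed algebras.*

*Proof.* For a point $z$ of a structure $X$, consider the graph $\{x\mid z\,r_2\,x\}$ with the relation $r_1$. Its **height** $\operatorname{ht}(z)$ is the least ordinal to which it maps, or $\infty$ if there is none. Morphisms do not decrease heights. If $|X|\le\mu$ with $\mu$ infinite, then every height other than $\infty$ is below $\mu^+$.

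To *attach* a graph to $z$ means to add a copy of it, with its relation as $r_1$, and to set $z\,r_2\,x$ for each new point $x$. As a graph, $\infty$ stands for the one-point loop.

Put $\bar h=h$ if $h$ is $\infty$ or one of the $\kappa_k$, and $\bar h=h+1$ otherwise. This operation is monotone. Call a tuple $(z_l)_{l<k}$ **admissible** if $\kappa_{l+1}\le\operatorname{ht}(z_l)<\infty$ for every $l<k$.

Define $\Psi X$ as the coproduct of:

- the structure $X$, with the graph $\overline{\operatorname{ht}(z)}$ attached to each point $z$;
- a terminal structure;
- for each admissible tuple $(z_l)_{l<k}$, a new point with the ordinal $\kappa_k+1$ attached.

A morphism acts on the graphs attached to points of $X$ by inclusion of ordinals, or by the unique map to the loop. It sends the summand of an admissible tuple to the summand of the image tuple if that is admissible, and to the terminal summand otherwise. In the latter case some height has become $\infty$, and stays so under further morphisms. Hence $\Psi$ is a functor. Let $\iota$ be the inclusion of $X$.

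Suppose that $|X|\le\mu=2^{\kappa_k}$ with $k>0$. Ordinal heights are below $\mu^+=\kappa_{k+1}$, so admissible tuples have length at most $k$. Since $\mu^{|k|}=\mu$, there are at most $\mu$ of them. It follows that $|\Psi X|\le\mu$.

For $m<\Omega$, let $Y_m$ be the coproduct of a terminal structure and of points $y_l$ with $\kappa_{l+1}$ attached, for $l<m$. All its heights satisfy $\bar h=h$. We make it a pointed algebra as follows. Send the graphs newly attached to its points onto the existing ones. For $k<m$, send the new point of $(y_l)_{l<k}$ to $y_k$, using the inclusion $\kappa_k+1\subseteq\kappa_{k+1}$ on the attached ordinal. Send all other summands to the terminal one.

Suppose that a pointed algebra $(X,c)$ has a morphism $g_m$ to every $Y_m$. Pointedness gives $\overline{\operatorname{ht}(z)}\le\operatorname{ht}(z)$, so every height in $X$ is $\infty$ or some $\kappa_k$.

We construct points $z_k$ of height $\kappa_{k+1}$ such that $g_m(z_k)=y_k$ for all $m>k$. Given the earlier points, the tuple $(z_l)_{l<k}$ is admissible. Let $z_k$ be the image under $c$ of its new point. Since $g_m$ is a morphism of algebras, $g_m(z_k)=y_k$ for $m>k$. Thus $\kappa_k<\operatorname{ht}(z_k)\le\kappa_{k+1}$, which forces $\operatorname{ht}(z_k)=\kappa_{k+1}$.

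The $z_k$, for $k<\Omega$, are pairwise distinct. This contradicts the smallness of $X$. ∎

*Proof of Theorem 17(3).* Apply Lemma 24 to $\Psi$. For an algebra $M$ with $\operatorname{Str}M=(X,c)$, let $E(M)$ consist of the pairs $(x,c(\iota x))$ for $x\in X$. This is a parallel system of equations, satisfied exactly when $(X,c)$ is pointed. An initial model would give a pointed algebra mapping to all pointed algebras. ∎

## 7 Examples of signatures with equations

Both examples use schematic rules, so they need no Woodin cardinal.

**Example 28** (Reduction as a relation). Take any schematic rule over an effective syntax, and let $E(M)$ consist of all pairs of reductions with the same judgment. A model has at most one reduction of each judgment. By Corollary 14 the signature is effective. Its initial model is the least relation on the initial syntax that is closed under substitution and under the rule.

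**Example 29** (A category of $\beta$-reductions). Over $\Sigma_{\mathsf{LC}}$, take the rules for $\beta$-reduction, the unary congruences, reflexivity and transitivity. Write $m;n$ for the action of transitivity. Require it to be associative, with the reflexive reductions as units. For $m:t\rightsquigarrow t'$ and $n:u\rightsquigarrow u'$, require also

$$\mathsf{app}_1(m,u)\,;\,\mathsf{app}_2(t',n)\ =\ \mathsf{app}_2(t,n)\,;\,\mathsf{app}_1(m,u'),$$

where $\mathsf{app}_1$ and $\mathsf{app}_2$ are the two congruences for application. These equations are parallel, so there is an initial model over $\mathsf{LC}$. In each context its reductions form a category, in which reductions on the two sides of an application commute.

## Conclusion

Lafont's initiality theorem holds with arbitrary equations between parallel reductions and arbitrary sets of hypotheses, and its assumption on the syntax is necessary. Its extension to all subexponential rules is equivalent to the weak Vopěnka principle.

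Our growth conditions are sufficient for effectivity; they do not characterize individual effective signatures. We have also left aside unbounded rules for which some judgment lies in no small closed set.
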